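\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\Vt}[1]{V^{\underline{\otimes}#1}}
\newcommand{\op}{{\rm op}}
\newcommand{\Rep}{{\rm Rep}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\coev}{{\rm coev}}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1} {\sl #2}\medskip}
\newcommand{\pf}{\noindent{\sl Proof} }
\newcommand{\subs}[1]{\bigskip\noindent{\it #1}\medskip}

\begin{document}

\title[Truncated coproducts]{Truncated coproducts and the $C^*$-quantum groupoids of fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ciamprone and Pinzari that the fusion $C^*$-category of $U_q({\mathfrak{sl}}_N)$, $q=e^{i\pi/\ell}$, is the representation category of a weak quasi-Hopf $C^*$-algebra which is a quotient of the quantum group and has an idempotent associator. The proof applies to every ${\mathfrak g}\neq E_8$.

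The coproduct is that of $U_q({\mathfrak g})$, multiplied by an arbitrary idempotent that removes the negligible summands. The axioms then reduce to those of $U_q({\mathfrak g})$ by Schur's lemma. No Tannakian reconstruction or Haar functional is needed. We also show that the element used as $\Delta(I)$ in the original construction need not be idempotent, and that its square can always replace it.
\end{abstract}

\maketitle

\section{Introduction}

Fix a complex simple Lie algebra ${\mathfrak g}$ and a root of unity $q=e^{i\pi/d\ell}$, where $d\in\{1,2,3\}$ is the squared ratio of the root lengths. Discarding the negligible tilting modules of Lusztig's quantum group $U_q({\mathfrak g})$ leaves a semisimple braided tensor category ${\mathcal F}_\ell$ \cite{A, AP, GK}. Wenzl \cite{W}, confirming a conjecture of Kirillov \cite{K}, proved that it is a $C^*$-category. Its irreducible objects are the Weyl modules $V_\lambda$ of the open alcove, so as a linear category it consists of the representations of $A=\bigoplus{\mathcal L}(V_\lambda)$. One would like to obtain its tensor product from a coproduct on $A$ inherited from the quantum group.

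Mack and Schomerus \cite{MS} did this for ${\mathfrak{sl}}_2$, and introduced weak quasi-Hopf algebras for the purpose. H\"aring-Oldenburg \cite{H} attached such algebras to abstract semisimple categories by a reconstruction theorem, which gives no link with the coproduct of $U_q({\mathfrak g})$. The case of ${\mathfrak{sl}}_N$ is the main theorem of Ciamprone and Pinzari \cite{CP}. They obtain $A$ as the dual of a quotient ${\mathcal C}(G,\ell)$ of a non-associative bialgebra, built from Wenzl's projections on the tensor powers of the vector representation. They determine this quotient by means of a Haar functional on an auxiliary filtration. Later Ciamprone, Giannone and Pinzari \cite{CGP} covered all Lie types, by putting a weak tensor structure on Wenzl's functor and applying a Tannakian duality for a new class of weak Hopf algebras; see also \cite{P}. That is the simplest earlier proof known to us.

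Our purpose is to prove the theorem of \cite{CP}, stated below as Theorem 2.3, with neither a function algebra nor a reconstruction theorem. We split off the negligible part of each $V_\lambda\otimes V_\mu$ by any idempotent intertwiner $P$, and multiply the coproduct of $U_q({\mathfrak g})$ by $P$. The choices need not be compatible with one another. Indeed, modulo negligible arrows $P$ and the associator are the identity, so each axiom becomes one of $U_q({\mathfrak g})$; and a negligible arrow between non-negligible modules is zero. The same observation makes the associator and the braiding unitary. Cosemisimplicity of ${\mathcal C}(G,\ell)$ is no longer needed for the construction, and follows at the end from a few lines of linear algebra.

Several ingredients are not ours. Truncating the coproduct is the idea of \cite{MS}, where multiplicity freeness makes the choice of summands easy. The formulas we take as definitions of the coproduct and the associator appear as consequences in \cite[(9.17), Remark 9.6]{CP}. The vanishing property is used in \cite{GK}, and is applied to Wenzl's projections in \cite[Lemma 5.3]{CP} and in \cite{CGP}. What we add is that it suffices by itself, for arbitrary idempotents, together with a squaring device (Lemma 3.2) and a short treatment of the involution. We quote only the results of Andersen and Wenzl and the ribbon structure, which define the $C^*$-category ${\mathcal F}_\ell$ and are equally the starting point of \cite{CP, CGP}. No result proved in those two papers is used.

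On one point our statement has to differ from that of \cite{CP}. There $\Delta(I)$ is a compression $C$ of one of Wenzl's projections, and $C$ can fail to be idempotent (Example 6.4). We show that $C^2$ is always one of our idempotents. Hence we recover the coproduct of \cite{CP} whenever it is multiplicative, and repair it otherwise.

Sect.~2 collects the quoted results and states the theorem. Sect.~3 contains two lemmas on truncations. The groupoid is constructed in Sect.~4 and its $C^*$-structure in Sect.~5. In Sect.~6 we identify its representation category with Wenzl's category and its dual with ${\mathcal C}(G,\ell)$.

\section{Quantum groups at roots of unity}

We keep the conventions of \cite{W, CP}. Modules are finite dimensional, $(T,T')$ is the space of intertwiners, or arrows, and $\Sigma$ is the flip. Forms are antilinear in the first variable.

\subs{a) Tilting modules and the fusion category}

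\noindent The Hopf algebra $U=U_q({\mathfrak g})$ has coproduct $\delta$, counit $\varepsilon$, bijective antipode $S$, and an antilinear involution such that
$$\delta(u)^*=\delta^{\op}(u^*),\qquad \varepsilon(u^*)=\overline{\varepsilon(u)},\qquad S(u^*)=S(u)^*.\eqno(2.1)$$
Involutions on tensor products are taken factorwise. Let $\Lambda_\ell$ be the set of dominant weights with $\langle\lambda+\rho,\theta\rangle<d\ell$, where $\theta$ is the highest root. The Weyl modules $V_\lambda$, $\lambda\in\Lambda_\ell$, are tilting, irreducible, pairwise inequivalent and permuted by duality, and $V_0={\mathbb C}$. Tilting modules are closed under direct sums, summands and tensor products \cite{A, AP}.

A tilting module is {\it non-negligible} if it is a direct sum of copies of these $V_\lambda$, and {\it negligible} if none of them is a summand. By the Krull--Schmidt theorem, every tilting module is the direct sum of one module of each kind, and direct sums of negligible modules are negligible. Andersen's theorem \cite{A, AP} says that {\sl the tensor product of a negligible module and a tilting module, in either order, is negligible.}

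Write $f\equiv g$ if $f-g$ factors through a negligible module. This congruence respects sums, composition and tensor products. The fusion category ${\mathcal F}_\ell$ has the tilting modules as objects and the congruence classes as arrows. A {\it truncation} of a tilting module $T$ is an idempotent $p\in(T,T)$ with non-negligible range and negligible kernel. Truncations exist, and they satisfy $p\equiv1$.

Tilting modules form a ribbon category \cite{S}. Thus there are natural invertible operators $R$ on $T\otimes T'$ such that $\Sigma R$ is a braiding. In particular,
$$R\delta(u)=\delta^{\op}(u)R,\qquad R_{12}\,R_{T\otimes T',T''}=R_{23}\,R_{T,T'\otimes T''}.\eqno(2.2)$$
On $V_\lambda\otimes V_\mu$ the operator $R_{21}R$ is a scalar multiple of the inverse of the ribbon automorphism, so it commutes with every intertwiner.

\subs{b) Kirillov--Wenzl theory}

\noindent A {\it Hilbert module} is a non-negligible module with an inner product such that $(u\xi,\eta)=(\xi,u^*\eta)$. Let $w$ act on every non-negligible module, multiplying the component of type $\lambda$ by $\exp(-i\pi\langle\lambda,\lambda+2\rho\rangle/2d\ell)$. Given Hilbert modules $X$, $Y$ and a non-negligible submodule $Z\subset X\otimes Y$, the {\it Kirillov--Wenzl form} of $Z$ is
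$$(\xi,\eta)_Z=\big(\xi,\,(w^{-1}\otimes w^{-1})\,R\,w\eta\big).\eqno(2.3)$$
On the right we use the product inner product, and the last $w$ acts on $Z$. This is the form given on $Z$ by Drinfeld's unitarized matrix $\overline R$ \cite{D}.

From now on ${\mathfrak g}\neq E_8$ and $V$ is the fundamental module chosen in \cite{W} (in type $D$, the sum of the two half-spin modules). We assume that its highest weights lie in $\Lambda_\ell$. For ${\mathfrak{sl}}_N$, $V$ is the vector representation and the assumption reads $\ell\geq N+1$.

\stat{2.1. Theorem}{{\rm (Wenzl \cite[Sects.~2, 3]{W})} Let $\lambda,\mu\in\Lambda_\ell$.
\begin{itemize}
\item[{\rm a)}] $V_\lambda$ is a Hilbert module, and $R^*=R_{21}^{-1}$ on $V_\lambda\otimes V_\mu$ for the product inner product.
\item[{\rm b)}] $V_\lambda$ is a summand of a tensor power of $V$, and $V_\lambda\otimes V$ is completely reducible.
\item[{\rm c)}] The form $(2.3)$ is an inner product on the maximal non-negligible summand of $V_\lambda\otimes V$.
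\end{itemize}}

By b), if $X$ is non-negligible then $X\otimes V$ has only one truncation, the projection onto the isotypic components of types in $\Lambda_\ell$. Put $\Vt0={\mathbb C}$, and let $\Vt{(n+1)}$ be the range of the truncation of $\Vt n\otimes V$, with the inner product $(2.3)$. Composing these truncations gives Wenzl's projection $p_n:V^{\otimes n}\to\Vt n$.

The $C^*$-realisation ${\mathcal G}_\ell$ of the fusion category has the Hilbert modules $\Vt n$ as objects and their intertwiners as arrows, extended by zero on $\ker p_n$. The product of $\Vt m$ and $\Vt n$ is $\Vt{(m+n)}$. The tensor product of arrows and the braiding are the compressions of $f\otimes g$ and $\Sigma R$ by Wenzl's projections.

The coalgebra ${\mathcal C}(G,\ell)$ of \cite{CP} is the quotient of the sum of matrix coalgebras $\bigoplus_n(\Vt n)^*\otimes\Vt n$ by the relations
$$\phi^*\otimes f\psi=\phi^*f\otimes\psi,\qquad f\in(\Vt m,\Vt n).\eqno(2.4)$$
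Here $\phi^*=(\phi,\,\cdot\,)$. Its involution is $[\phi^*\otimes\psi]^*=[\psi^*\otimes\phi]$.

\subs{c) Weak quasi-Hopf algebras and the main result}

\noindent Given idempotents $e$, $e'$, we say that $x$ is {\it invertible from $e$ to $e'$}, with inverse $y$, if $yx=e$, $xy=e'$, $xyx=x$ and $yxy=y$.

\medskip\noindent{\bf 2.2. Definition} Let $A$ be an algebra with unit $I$, a possibly non-unital homomorphism $\Delta:A\to A\otimes A$, and a character $\varepsilon$ such that $(\varepsilon\otimes1)\Delta=1=(1\otimes\varepsilon)\Delta$. Put $\Delta_l=(\Delta\otimes1)\Delta$ and $\Delta_r=(1\otimes\Delta)\Delta$. We require elements $\Phi$, $\Psi$, ${\mathcal R}$ and an antiautomorphism $S$ as follows, with sums understood.
\begin{itemize}
\item[(W1)] $\Phi$ is invertible from $\Delta_l(I)$ to $\Delta_r(I)$ with inverse $\Psi$, and $\Phi\Delta_l(a)=\Delta_r(a)\Phi$.
\item[(W2)] Applying $\varepsilon$ to any leg of $\Phi$ gives $\Delta(I)$, and
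$$(1\otimes1\otimes\Delta)(\Phi)\,(\Delta\otimes1\otimes1)(\Phi)=(I\otimes\Phi)\,(1\otimes\Delta\otimes1)(\Phi)\,(\Phi\otimes I).$$
\item[(W3)] $S(a_1)a_2=\varepsilon(a)I=a_1S(a_2)$ and $\Phi^1S(\Phi^2)\Phi^3=I=S(\Psi^1)\Psi^2S(\Psi^3)$.
\item[(W4)] ${\mathcal R}$ is invertible from $\Delta(I)$ to $\Delta^{\op}(I)$, ${\mathcal R}\Delta(a)=\Delta^{\op}(a){\mathcal R}$, and the arrows $\Sigma{\mathcal R}$ satisfy the two hexagon identities.
\end{itemize}
These are the axioms of a {\it quasitriangular weak quasi-Hopf algebra} \cite{MS}, with $\alpha=\beta=I$ in the antipode axiom. They make the $A$-modules a braided tensor category, with product $X\boxtimes Y=\Delta(I)(X\otimes Y)$ and associativity arrows given by $\Phi$.\medskip

Consider now the $C^*$-algebra $A=\bigoplus_{\lambda\in\Lambda_\ell}{\mathcal L}(V_\lambda)$ and the natural $^*$-homomorphism $\pi:U\to A$. Since $A\otimes A=\bigoplus{\mathcal L}(V_\lambda\otimes V_\mu)$, we may regard $R$ and $\delta(u)$ as elements of $A\otimes A$. We call $P\in A\otimes A$ a truncation if each of its components is one.

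\stat{2.3. Theorem}{Let ${\mathfrak g}={\mathfrak{sl}}_N$ and $\ell\geq N+1$, or more generally let $({\mathfrak g},\ell)$ be as above. Let $P\in A\otimes A$ be any truncation.
\begin{itemize}
\item[{\rm a)}] The map $\pi$ is onto, and $A$ is a quasitriangular weak quasi-Hopf algebra with
$$\Delta(\pi(u))=P\delta(u),\qquad\Phi=\Delta_r(I)\Delta_l(I),\qquad{\mathcal R}=P_{21}RP.$$
The associator and its inverse are idempotent. The counit and the antipode are induced by those of $U$ and commute with the involution.
\item[{\rm b)}] With the Kirillov--Wenzl forms, the Hilbert space representations of $A$ form a tensor $C^*$-category $\Rep(A)$ with unitary braiding. It is equivalent to ${\mathcal F}_\ell$ as a braided tensor category.
\item[{\rm c)}] $P$ can be chosen so that $\Delta(a)^*=R\Delta(a^*)R^{-1}=\Delta^{\op}(a^*)$.
\item[{\rm d)}] The inclusion of ${\mathcal G}_\ell$ is a unitary braided tensor $^*$-equivalence onto the full tensor subcategory $\Rep_V(A)$ generated by $V$.
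\item[{\rm e)}] ${\mathcal C}(G,\ell)$ is cosemisimple, and its dual $^*$-algebra $\widehat{{\mathcal C}(G,\ell)}$ is $A$.
\end{itemize}}

The compatibility relation \cite[(9.18)]{CP} is the first equality of c), written with $\overline R$ instead of $R$. The two matrices differ by a factor commuting with $\Delta(A)$.

\section{Truncations}

\stat{3.1. Lemma}{{\rm a)} Congruent arrows between non-negligible modules are equal.

{\rm b)} If $p$, $p'$ are truncations of $T$ and $f\equiv1_T$, then $p'fp=p'p$. In particular $pp'p=p$.}

\pf a) It suffices to show that a composite $V_\lambda\to N\to V_\mu$ with $N$ negligible is zero. Otherwise it is invertible by Schur's lemma, and $V_\lambda$ is a summand of $N$. b) Apply a) to the arrows $pT\to p'T$ defined by $p'f$ and $p'$.\qed

\stat{3.2. Lemma}{If $C\equiv1_T$ and $C$ factors through a non-negligible module, then $C^2$ is a truncation of $T$.}

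\pf Write $C=\beta\alpha$ with $\alpha\in(T,Z)$, $\beta\in(Z,T)$ and $Z$ non-negligible. The endomorphisms $\alpha C\beta$ and $\alpha\beta$ of $Z$ are congruent, hence equal. Therefore $C^3=\beta(\alpha C\beta)\alpha=C^2$, and $C^2$ is idempotent. Its range is a subquotient of $Z$, so it is non-negligible. Since $1-C^2\equiv0$, the identity of any summand of its kernel is congruent to $0$. By Lemma 3.1 a), no such summand is a $V_\lambda$.\qed

\section{The quasi-coassociative quantum groupoid}

\subs{a) The coproduct}

\noindent The $V_\lambda$ are irreducible and inequivalent, so $\pi$ is onto by the density theorem. Hence $A$-modules and non-negligible modules are the same thing, with the same arrows.

For $A$-modules $X$ and $Y$, the action of $P$ on $X\otimes Y$ is a direct sum of components of $P$, hence a truncation. Denote its range by $X\boxtimes Y$. This module is non-negligible, so $\pi(u)=0$ implies $\delta(u)P=0$. As $P$ is an idempotent commuting with $\delta(U)$, the formula $\Delta(\pi(u))=P\delta(u)$ defines a homomorphism, and $\Delta(I)=P$. The counit is the representation of $A$ on $V_0$. It satisfies the counit axiom because the only truncation of ${\mathbb C}\otimes X$ or $X\otimes{\mathbb C}$ is the identity.

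A bracketing $b$ of $n$ symbols determines an iterated coproduct $\Delta_b:A\to A^{\otimes n}$. Put $P_b=\Delta_b(I)$.

\stat{4.1. Lemma}{For $A$-modules $X_1,\dots,X_n$, the element $P_b$ acts on $X_1\otimes\dots\otimes X_n$ as a truncation. Its range is $X_1\boxtimes\dots\boxtimes X_n$, bracketed according to $b$, and $\Delta_b(\pi(u))$ acts as $P_bu$.}

\pf Write $b=(b'b'')$, so that $\Delta_b=(\Delta_{b'}\otimes\Delta_{b''})\Delta$. By induction, $\Delta_{b'}(a)$ acts as $a$ on the range $X'$ of $P_{b'}$, and as $0$ on a negligible complement. The same holds for $b''$, with range $X''$. Hence $\Delta_b(a)$ acts as $\Delta(a)$ on $X'\otimes X''$ and as $0$ on the kernel of $P_{b'}\otimes P_{b''}$. This kernel is negligible by Andersen's theorem, and the claim follows.\qed

\subs{b) The associator}

\noindent Put $P_l=\Delta_l(I)$, $P_r=\Delta_r(I)$, $\Phi=P_rP_l$ and $\Psi=P_lP_r$.

\stat{4.2. Proposition}{$\Phi$ and $\Psi$ are idempotent, and {\rm (W1)}, {\rm (W2)} hold.}

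\pf By Lemmas 4.1 and 3.1, $P_lP_rP_l=P_l$ and $P_rP_lP_r=P_r$. This gives idempotency and the invertibility in (W1). Since $P_l$ and $P_r$ commute with the action of $U$, Lemma 4.1 gives $\Phi\Delta_l(a)=\Delta_r(a)\Phi$. Applying $\varepsilon$ to any leg of $P_l$ or $P_r$ yields $P$, so the same is true of $\Phi$.

The left side of the pentagon identity is $P_{1(2(34))}P_{(12)(34)}P_{((12)3)4}$. By (W1), the right side is
$$(I\otimes\Phi)\,P_{1((23)4)}P_{(1(23))4}\,(\Phi\otimes I)=P_{1(2(34))}\,(I\otimes\Phi)(\Phi\otimes I)\,P_{((12)3)4}.$$
As $\Phi\equiv1$, Lemma 3.1 b) shows that both sides equal $P_{1(2(34))}P_{((12)3)4}$.\qed

\subs{c) The antipode}

\noindent Duality permutes the $V_\lambda$, so $S$ preserves $\ker\pi$ and induces an antiautomorphism of $A$. By $(2.1)$, both $S$ and $\varepsilon$ commute with the involution of $A$.

\stat{4.3. Proposition}{Axiom {\rm (W3)} holds.}

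\pf Let $X=V_\lambda$, and consider the usual arrows $\ev\in(X^*\otimes X,{\mathbb C})$ and $\coev\in({\mathbb C},X\otimes X^*)$. Each spans its arrow space, by Schur's lemma. Neither is congruent to $0$, because $(1\otimes\ev)(\coev\otimes1)=1_X$. Since $P\equiv1$, it follows that $\ev\circ P=\ev$ and $P\circ\coev=\coev$. Therefore
$$\ev\circ\Delta(a)=\varepsilon(a)\,\ev,\qquad\Delta(a)\circ\coev=\varepsilon(a)\,\coev.$$
These say that $S(a_1)a_2$ and $a_1S(a_2)$ act on $X$ as $\varepsilon(a)$.

The element $\Phi^1S(\Phi^2)\Phi^3$ acts on $X$ as $(1\otimes\ev)\Phi(\coev\otimes1)$. The transpose of the action of $S(\Psi^1)\Psi^2S(\Psi^3)$ is $(\ev\otimes1)\Psi(1\otimes\coev)$. Both arrows are congruent to the identity, hence equal to it by Lemma 3.1 a).\qed

\subs{d) The $R$-matrix and the tensor equivalence}

\stat{4.4. Theorem}{Axiom {\rm (W4)} holds. The quotient functor restricts to a braided tensor equivalence $Q$ from the $A$-modules to ${\mathcal F}_\ell$.}

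\pf The element $P'=R^{-1}P_{21}R$ is the conjugate of $P$ by the braiding, hence a truncation. Thus $PP'P=P$ and $P'PP'=P'$. So ${\mathcal R}=RP'P$ is invertible from $P$ to $P_{21}$, with inverse $PP'R^{-1}$. The relation ${\mathcal R}\Delta(a)=\Delta^{\op}(a){\mathcal R}$ follows from $(2.2)$.

The functor $Q$ is full by definition and faithful by Lemma 3.1 a). It is essentially surjective because in ${\mathcal F}_\ell$ each tilting module is isomorphic to the range of a truncation. For the same reason the natural inclusions $i:X\boxtimes Y\to X\otimes Y$ become invertible in ${\mathcal F}_\ell$. The associativity arrow $\Phi$ and the arrow $\Sigma{\mathcal R}$ are restrictions of $P_r$ and $P\Sigma R$ respectively. Hence
$$(1\otimes i)\,i\,\Phi\equiv(i\otimes1)\,i,\qquad i\,\Sigma{\mathcal R}\equiv\Sigma R\,i.$$
Thus $Q$ and $i$ carry $\Phi$ to the identity and $\Sigma{\mathcal R}$ to the braiding of ${\mathcal F}_\ell$. In particular they carry the hexagon diagrams for $\Sigma{\mathcal R}$ to those for $\Sigma R$. As $Q$ is faithful, the former commute.\qed

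\medskip
This proves Theorem 2.3 a) and the last assertion of b). The coproducts defined by two truncations $P$ and $\tilde P$ are related by $\Delta(a)=P\tilde\Delta(a)P$, since $P\tilde PP=P$.

\section{The $C^*$-structure}

\subs{a) Invariant forms}

\noindent Call a sesquilinear form $B$ on a tilting module {\it invariant} if $B(u\xi,\eta)=B(\xi,u^*\eta)$. We do not require it to be hermitian. Given invariant forms on $T$ and $T'$, set
$$B_{T\otimes T'}(\xi,\eta)=(B_T\otimes B_{T'})(\xi,R\eta).\eqno(5.1)$$
By $(2.1)$ and $(2.2)$, this form is invariant and the operation is associative. By naturality of $R$, it is compatible with restriction to submodules.

We give a Hilbert module $X$ the form $B_X(\xi,\eta)=(\xi,w^{-1}\eta)$, and every bracketed $\boxtimes$-product the restriction of the form of the full tensor product. Then the Kirillov--Wenzl form of $X\boxtimes Y$ is $B(\xi,w\eta)$. Arrows between $A$-modules commute with $w$, so they preserve the latter forms exactly when they preserve $B$.

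\stat{5.1. Lemma}{Let $B$ be an invariant form on $T$, let $p$ be a truncation of $T$, and let $Z\subset T$ be a non-negligible submodule. Then $B(p\xi,p\eta)=B(\xi,\eta)$ for $\xi,\eta\in Z$.}

\pf Let $Y\subset T$ be any non-negligible submodule, and make it into a Hilbert module. Define $g:T\to Y$ by $B(\zeta,\tau)=(\zeta,g\tau)$ for $\zeta\in Y$. By invariance $g$ is an arrow, so $gp=g$ on $Z$ by Lemma 3.1 a). Thus $B(\zeta,p\eta)=B(\zeta,\eta)$ for $\zeta\in Y$, $\eta\in Z$.

Taking $Y=pZ$ gives $B(p\xi,p\eta)=B(p\xi,\eta)$. Taking $Y=Z$, and replacing $B$ by the invariant form $\overline{B(\eta,\xi)}$, gives $B(p\xi,\eta)=B(\xi,\eta)$.\qed

\stat{5.2. Theorem}{For Hilbert modules $X$ and $Y$, the Kirillov--Wenzl form of $X\boxtimes Y$ is an inner product. With these inner products $\Rep(A)$ is a tensor $C^*$-category with unitary braiding.}

\pf The associativity arrow is a restriction of the truncation $P_r$, so it preserves $B$ by Lemma 5.1. Put $z=w^{-1}\otimes w^{-1}$, a central element of $A\otimes A$. Since $R^*=R_{21}^{-1}$,
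$$B_{Y\otimes X}(\Sigma R\xi,\Sigma R\eta)=(R\xi,zR_{21}R\eta)=(\xi,zR\eta)=B_{X\otimes Y}(\xi,\eta).$$
By Lemma 5.1 again, the braiding $P\Sigma R$ preserves $B$ on $X\boxtimes Y$.

Both $P$ and the operator $zR\Delta(w)$ defining $(2.3)$ belong to $A\otimes A$, so they commute with $f\otimes g$ for all arrows $f$, $g$. Hence $f^*\boxtimes g^*$ is adjoint to $f\boxtimes g$, and $\boxtimes$ respects orthogonal sums and submodules. Also ${\mathbb C}\boxtimes X=X=X\boxtimes{\mathbb C}$ isometrically.

Only positivity remains. Call a Hilbert module $Y$ {\it good} if the form of $X\boxtimes Y$ is an inner product for every Hilbert module $X$. The module ${\mathbb C}$ is good, and so is $V$, by Theorem 2.1 c). If $Y$ is good then so is $Y\boxtimes V$, because the associativity arrow identifies the forms of $X\boxtimes(Y\boxtimes V)$ and $(X\boxtimes Y)\boxtimes V$. By uniqueness of the truncation of $\Vt n\otimes V$, we have $\Vt{(n+1)}=\Vt n\boxtimes V$. Hence every $\Vt n$ is good.

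Each $V_\lambda$ is a summand of some $V^{\otimes n}$, and therefore of $\Vt n$, since $\ker p_n$ is negligible by Lemma 4.1. Submodules and orthogonal sums of good modules are good, so all Hilbert modules are good.\qed

\subs{b) Coproduct and involution}

\noindent For $x\in A\otimes A$ commuting with $\delta(U)$, put
$$x'=R^{-1}x_{21}R,\qquad x^\dagger=R^{-1}x^*R.$$
Both elements again commute with $\delta(U)$, by $(2.1)$ and $(2.2)$. Moreover $B(x\xi,\eta)=B(\xi,x^\dagger\eta)$ on $V_\lambda\otimes V_\mu$.

\stat{5.3. Proposition}{If $P$ is a truncation, so is $P^\dagger$. There is a truncation such that $P^*=RPR^{-1}=P_{21}$.}

\pf The form $B$ is non-degenerate on $T=V_\lambda\otimes V_\mu$, and also on $Z=PT$ by Theorem 5.2. Hence $\ker P^\dagger=\{\eta:B(Z,\eta)=0\}$ is a complement of $Z$. So the idempotent $P^\dagger$ has kernel isomorphic to $\ker P$ and range isomorphic to $Z$, and is a truncation.

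Using $R^*=R_{21}^{-1}$ and the fact that $R_{21}R$ commutes with $x$, we find
$$x''=x^{\dagger\dagger}=x,\qquad (x')^\dagger=(R_{21}R)^{-1}x_{21}^*(R_{21}R)=(x^\dagger)'.$$
Thus $M=\frac14\big(P+P'+P^\dagger+(P')^\dagger\big)$ is fixed by both operations, and so is $M^2$. Being an average of truncations, $M$ is congruent to $1$ and factors through the direct sum of their ranges. By Lemma 3.2, $M^2$ is the required truncation.\qed

\medskip
For such a $P$ we have $\Delta(\pi(u))^*=\delta^{\op}(u^*)P^*$ by $(2.1)$. This equals both $R\Delta(\pi(u^*))R^{-1}$ and $\Delta^{\op}(\pi(u^*))$. Parts b) and c) of Theorem 2.3 are now proved.

\section{Wenzl's category and cosemisimplicity}

\subs{a) The tensor $^*$-equivalence ${\mathcal G}_\ell\to\Rep_V(A)$}

\stat{6.1. Theorem}{The inclusion ${\mathcal G}_\ell\to\Rep_V(A)$ is a braided tensor $^*$-equivalence. Its tensor structure consists of the unitaries
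$${\mathcal E}_{m,n}:\Vt m\boxtimes\Vt n\to\Vt{(m+n)}$$
obtained by restricting $p_{m+n}$.}

\pf The inclusion is a fully faithful $^*$-functor. By Lemma 4.1, every bracketed $n$-th power of $V$ is the range of a truncation of $V^{\otimes n}$, and $p_n$ is the truncation for the left bracketing. By Lemmas 3.1 b) and 5.1, $p_n$ maps each of these ranges unitarily onto $\Vt n$. So the inclusion is essentially surjective and ${\mathcal E}_{m,n}$ is unitary.

We must check that ${\mathcal E}$ is natural and compatible with associativity and with the braiding. In the three diagrams, each of the two paths is a restriction of $f\otimes g$, $1$ or $\Sigma R$ respectively, composed with arrows congruent to the identity of a full tensor power of $V$. The two paths are therefore congruent, and they are equal by Lemma 3.1 a).\qed

\subs{b) The coalgebra ${\mathcal C}(G,\ell)$}

\noindent Choose isometries $s_\lambda\in(V_\lambda,\Vt{h_\lambda})$. Such a family defines a {\it section} in the sense of \cite{CP}. For $\phi,\psi\in V_\lambda$, put $v^\lambda_{\phi,\psi}=[(s_\lambda\phi)^*\otimes s_\lambda\psi]$.

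\stat{6.2. Theorem}{The pairing $([\phi^*\otimes\psi],a)\mapsto(\phi,a\psi)$ identifies ${\mathcal C}(G,\ell)$ with the dual $^*$-coalgebra of $A$. In particular ${\mathcal C}(G,\ell)=\bigoplus_{\lambda\in\Lambda_\ell}V_\lambda^*\otimes V_\lambda$.}

\pf The pairing respects $(2.4)$ because arrows commute with $A$. It makes the matrix coproduct dual to the product of $A$, and the two involutions dual to each other.

Write the identity of $\Vt n$ as $\sum t_it_i^*$ with $t_i\in(V_{\lambda_i},\Vt n)$. Applying $(2.4)$ to the arrows $t_is_{\lambda_i}^*$ gives
$$[\phi^*\otimes\psi]=\sum_i v^{\lambda_i}_{t_i^*\phi,\,t_i^*\psi}.$$
So the $v^\lambda_{\phi,\psi}$, with $\phi$ and $\psi$ in an orthonormal basis of $V_\lambda$, span ${\mathcal C}(G,\ell)$. The pairing sends them to the matrix coefficients of $A$, which form a basis of its dual.\qed

\medskip
This completes the proof of Theorem 2.3.

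\subs{c) The coproduct associated with a section}

\noindent We finally locate the coproducts of \cite{CP} among ours. Regard $s_\lambda$ as an arrow into $V^{\otimes h_\lambda}$, and put $r_\lambda=s_\lambda^*p_{h_\lambda}$, so that $r_\lambda s_\lambda=1$. Under the pairing of Theorem 6.2, the dual of the product defined in \cite[Sect.~9]{CP} is
$$\pi(u)\mapsto C\delta(u),\qquad C_{\lambda,\mu}=(r_\lambda\otimes r_\mu)\,p_{h_\lambda+h_\mu}\,(s_\lambda\otimes s_\mu).\eqno(6.1)$$

\stat{6.3. Proposition}{For every section, $P=C^2$ is a truncation, and its coproduct satisfies $\Delta(a)^*=R\Delta(a^*)R^{-1}$. If $(6.1)$ is multiplicative, it coincides with this coproduct.}

\pf The first claim is Lemma 3.2. If $(6.1)$ is multiplicative, its value $C$ at $I$ equals $C^2$. It remains to show that $C^\dagger=C$.

Extend $\dagger$ to arrows between tensor products of Hilbert modules by $B(f\xi,\eta)=B(\xi,f^\dagger\eta)$. It reverses composition, and it respects tensor products by naturality of $R$. The truncation of $\Vt n\otimes V$ is unique, so it is fixed by $\dagger$, by Proposition 5.3. By induction $p_n^\dagger=p_n$. Hence $s_\lambda^\dagger=r_\lambda$ and $r_\lambda^\dagger=s_\lambda$, and $C^\dagger=C$ follows.\qed

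\medskip
To our understanding, the weak tensor structure of \cite{CGP} leads to this same idempotent $C^2$, and we claim no priority for it. The next example shows that the square cannot be omitted.

\medskip\noindent{\bf 6.4. Example} Take ${\mathfrak g}={\mathfrak{sl}}_2$ and $\ell=4$, so that $\Lambda_\ell=\{0,1,2\}$ and $V=V_1$. Choose $V_2\subset V\otimes V$, with projection $e$. The kernel of $e$ is spanned by the invariant vector $D=\psi_1\otimes\psi_2-q\psi_2\otimes\psi_1$.

We have $C_{2,2}=\beta\alpha$, where $\beta:\Vt4\to V_2\otimes V_2$ is the restriction of $e\otimes e$, and $\alpha=\beta^\dagger$ is the restriction of $p_4$. As $\Vt4$ is a Hilbert module, the range of $\alpha$ is the orthogonal complement of $\ker\beta$. So $C_{2,2}$ and $\beta$ have the same range.

The arrow $(e\otimes1)(1\otimes D)$ maps $V$ into the non-negligible summand of $V_2\otimes V$, and $V\otimes V$ needs no truncation. Hence $t=(e\otimes1\otimes1)(1\otimes D\otimes1)$ maps $V_2$ into $\Vt4$. Omitting some tensor signs,
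$$\beta t(\psi_1\psi_1)=\psi_1\psi_1\otimes e(\psi_2\psi_1)-q\,e(\psi_1\psi_2)\otimes\psi_1\psi_1\neq0.$$
Thus the range of $C_{2,2}$ contains a copy of $V_2$. If $C_{2,2}$ were idempotent, $V_2$ would be a summand of $V_2\otimes V_2$. But at $\ell=4$ the fusion rules say that the non-negligible part of $V_2\otimes V_2$ is $V_0$. So for this section the map $(6.1)$ is not multiplicative, and \cite[Theorem 9.2]{CP} has to be read with $C^2$ in place of $C$.

\end{document}
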